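\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Democratic transport under weak curvature bounds]
{Democratic transport under weak curvature bounds: the optimal dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott and Villani proved that in a space with nonnegative $N$-Ricci curvature and almost-everywhere unique geodesics, all pairs of points of a ball can be joined simultaneously, with the density increasing by a factor of at most $2^N$. We drop the uniqueness assumption and allow curves whose length is at most $L$ times twice the radius. We show that for every $\theta\ge0$, the factor $2^N$ can be replaced by $2e^\theta$, with $L$ of order $\log(2+N/(1+\theta))$. A family of Finsler manifolds shows that this order is optimal for all $N$ and $\theta$.

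It follows that the best constant in the local Poincar\'e inequality for maps to arbitrary metric spaces is of order $\log N$.
\end{abstract}

\maketitle

Lower Ricci curvature bounds for a measured length space $(X,d,\nu)$ were defined, by means of optimal transport, by Lott and Villani \cite{LV1} and by Sturm \cite{Sturm}. To obtain a local Poincar\'e inequality from such a bound, Lott and Villani \cite{LV2} introduced the democratic condition $\DM$, a version of the segment inequality of Cheeger and Colding \cite{CC}. It asks for a random geodesic whose endpoints are independent and uniformly distributed in a given ball $B$, and whose time-averaged law is at most a constant times $\nu/\nu[B]$. They proved that $\DM$ holds with constant $2^N$ if $X$ has nonnegative $N$-Ricci curvature and almost-everywhere unique geodesics \cite[Theorem 3.1]{LV2}. A related result is due to von Renesse \cite{vR}.

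For the Poincar\'e inequality, Rajala \cite{R1,R2} removed both the uniqueness assumption and the exponential constant. He showed that
\[
\int_B|u-\langle u\rangle_B|\,d\nu\le 4r\int_{2B}g\,d\nu
\]
whenever $B$ has radius $r$ and $u$ is a real-valued function with upper gradient $g$. His proof transports one half of $B$ to the other, the halves being determined by a median of $u$. It does not give independent endpoints, and it does not apply when $u$ takes values in a Banach space or a metric space. For such maps the argument of \cite{LV2} gives the constant $2^{N+1}$ in place of $4$, assuming uniqueness of geodesics. The general passage from real to Banach-valued functions in \cite{HKST} gives constants that depend on the doubling constant.

In this paper we return to democratic transport itself. Along geodesics an exponential constant cannot be avoided, even in Euclidean space. We therefore allow curves of speed at most $2rL$, and call $L$ the \emph{stretch}. We show, with no assumption on geodesics, that for every $\theta\ge 0$ the density bound $2e^\theta$ can be achieved with
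\[
L=C\log\Big(2+\frac{N}{1+\theta}\Big),
\]
where $C$ is an absolute constant (Theorem \ref{main}). Thus a bounded stretch already gives a bound that is exponentially smaller than $2^N$, and a stretch of order $\log N$ gives the bound $2$. Negative lower curvature bounds are allowed as well. The local Poincar\'e inequality follows for maps to any metric space, with constant $C\log N$.

We then show that the formula for $L$ is optimal, up to the value of $C$, for all $N$ and $\theta$, and that the order $\log N$ in the Poincar\'e inequality is optimal too (Theorem \ref{sharp}). In particular, Rajala's dimension-free inequality does not extend to Banach-valued maps. The examples are smooth Finsler manifolds, so they satisfy all the hypotheses of \cite[Theorem 3.1]{LV2}. There is an analogy with the discrete cube, where Pisier's inequality \cite{Pisier} carries a logarithm that Talagrand \cite{Tal} showed to be necessary.

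The absolute constants are not optimized, and we do not claim optimality within the class of Riemannian manifolds. We obtain a finite density bound for every stretch $L>1$ (Corollary \ref{near}), but we do not decide whether one can use exact geodesics when they are not unique.

The proof of the upper bound uses the duality between multicommodity flows and length metrics, as in Leighton and Rao \cite{LR}. We estimate the dual metric by means of the variational problem of rate-distortion theory \cite{Blahut}. Curvature enters through an entropy inequality related to the isoperimetric inequality of Kannan, Lov\'asz and Montenegro \cite{KLM}. The logarithm comes from a sum over scales similar to the one in \cite{LK}. The appendix contains a refinement of Rajala's density bound for Wasserstein geodesics.

\section{Democratic couplings with stretch}

Throughout, $(X,d)$ is a compact length space and $\nu$ is a Borel probability measure with full support. We take $N\in[2,\infty)$; a curvature bound for a smaller $N$ implies the same bound for $N=2$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

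Curves are parametrized by $[0,1]$ and $e_t$ is evaluation at time $t$. Given a probability measure $\Pi$ on curves, we write $\mu_t=(e_t)_*\Pi$. We call $\Pi$ an \emph{optimal dynamical plan} if it is concentrated on minimizing geodesics and $(e_0,e_1)_*\Pi$ is optimal for the Wasserstein distance $W_2$. Every $W_2$-geodesic comes from such a plan \cite[Proposition 2.10]{LV1}.

We use only one consequence of the assumption that $X$ has $N$-Ricci curvature bounded below by $K\le0$. For probability measures $\rho_0\nu$ and $\rho_1\nu$, there are an optimal transference plan $\pi$ and a $W_2$-midpoint, with absolutely continuous part $\rho\,\nu$, such that
\begin{equation}\label{CD}
\int_X\rho^{1-\frac1N}\,d\nu\ge\frac12\int_{X\times X}e^{-\frac{|K|d(x_0,x_1)^2}{8N}}
\Big(\rho_0(x_0)^{-\frac1N}+\rho_1(x_1)^{-\frac1N}\Big)\,d\pi(x_0,x_1).
\end{equation}
This follows from either of the definitions in \cite{LV2} and \cite{Sturm}. Indeed, the distortion coefficient at time $\frac12$ is $\frac12\cosh(\alpha/2)^{-(N-1)/N}$, where $\alpha^2=|K|d(x_0,x_1)^2/(N-1)$, and $\cosh(\alpha/2)\le e^{\alpha^2/8}$.

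For an open ball $B=B_r(x)$ we write $\lambda B=B_{\lambda r}(x)$ and
\begin{equation}
\mu=\frac{1_B}{\nu[B]}\,\nu,\qquad \omega=\frac{1_{2B}}{\nu[B]}\,\nu .
\end{equation}

\begin{definition}
Let $L,M\ge1$. A ball $B$ of radius $r$ satisfies $\DM_L(M)$ if there is a probability measure $\Pi$ on the $2rL$-Lipschitz curves in $X$ such that
\begin{equation}
(e_0,e_1)_*\Pi=\mu\otimes\mu\qquad\text{and}\qquad\mu_t\le M\omega\quad\text{for all }t\in[0,1].
\end{equation}
The space $(X,d,\nu)$ satisfies $\DM_L(M)$ if all of its balls do.
\end{definition}

\begin{example}
A minimizing geodesic with endpoints in $B$ is $2r$-Lipschitz and lies in $2B$. Under the hypotheses of \cite[Theorem 3.1]{LV2}, the proof given there yields $\DM_1(2^N)$. For a ball in $\R^N$, the midpoint of two independent uniform points has density $2^N/\nu[B]$ at the center.
\end{example}

\section{From $\DM_L$ to a Poincar\'e inequality for maps}

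Let $f$ be a continuous map from $X$ to a metric space $(Y,d_Y)$. A Borel function $g:X\to[0,\infty]$ is an \emph{upper gradient} of $f$ if $d_Y(f(\gamma(0)),f(\gamma(1)))\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$. The next statement is proved in the same way as \cite[Theorem 2.5]{LV2}.

\begin{theorem}\label{PI}
If a ball $B$ of radius $r$ satisfies $\DM_L(M)$, then for all such $f$ and $g$ and all $p\in[1,\infty)$,
\begin{equation}
\iint d_Y(f(x),f(y))^p\,d\mu(x)\,d\mu(y)\le M(2rL)^p\int_X g^p\,d\omega .
\end{equation}
\end{theorem}

\begin{proof}
For $\Pi$-almost every $\gamma$, Jensen's inequality gives
\begin{equation}\label{along}
d_Y(f(\gamma(0)),f(\gamma(1)))^p\le(2rL)^p\int_0^1g(\gamma(t))^p\,dt.
\end{equation}
Now integrate with respect to $\Pi$.
\end{proof}

\section{Lower $N$-Ricci curvature bounds and $\DM_L$}

\begin{theorem}\label{main}
Suppose that $(X,d,\nu)$ has $N$-Ricci curvature bounded below by $K\le0$. Then for every $\theta\ge0$, every ball of radius $r$ satisfies $\DM_L(2e^\theta)$ with
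\begin{equation}
L=Ce^{|K|r^2}\log\Big(2+\frac N{1+\theta}\Big).
\end{equation}
In particular, nonnegative $N$-Ricci curvature implies $\DM_{C\log N}(2)$.
\end{theorem}

Taking $\theta=0$ and applying Theorem \ref{PI}, we obtain the following corollary.

\begin{corollary}\label{corPI}
Under the same hypothesis, let $f:X\to Y$ be a continuous map to a metric space, with upper gradient $g$. For every ball $B$ of radius $r$ and every $p\in[1,\infty)$,
\begin{equation}\label{logPI}
\frac1{\nu[B]}\int_B\int_B d_Y(f(x),f(y))^p\,d\nu(x)\,d\nu(y)
\le\big(Cre^{|K|r^2}\log N\big)^p\int_{2B}g^p\,d\nu .
\end{equation}
If $Y$ is a Banach space and $\langle f\rangle_B=\int f\,d\mu$, then the same bound holds for $\int_B\|f-\langle f\rangle_B\|^p\,d\nu$.
\end{corollary}

The proof of Theorem \ref{main} requires three lemmas. The first is proved in the appendix.

\begin{lemma}\label{interp}
Under the hypothesis of Theorem \ref{main}, let $U_0$ and $U_1$ be Borel sets of positive measure with $d\le D$ on $U_0\times U_1$. There is an optimal dynamical plan between the normalized restrictions of $\nu$ to $U_0$ and $U_1$ such that for all $t\in[0,1]$,
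\begin{equation}
\mu_t\le e^{|K|D^2/6}\Big((1-t)\,\nu[U_0]^{\frac1N}+t\,\nu[U_1]^{\frac1N}\Big)^{-N}\nu .
\end{equation}
\end{lemma}

Until the end of the proof of Theorem \ref{main}, we fix the ball $B$ and rescale the metric so that $r=\frac12$. This does not change $|K|r^2$. Put $\Lambda=e^{|K|/6}=e^{2|K|r^2/3}$.

Let $U\subset B$ have $a=\mu[U]>0$. Lemma \ref{interp} gives a plan $\Pi_U$ from $a^{-1}1_U\mu$ to $\mu$, carried by geodesics of length at most $1$, with
\begin{equation}\label{PiU}
\mu_t\le\Lambda\big((1-t)a^{\frac1N}+t\big)^{-N}\omega .
\end{equation}
We also have
\begin{equation}\label{doubling}
\omega[X]\le4^N\Lambda^4 .
\end{equation}
To see this, apply the lemma with $U_0=2B$, $U_1=\frac14B$ and $D=2$. The probability measure $\mu_{3/4}$ is concentrated on $B$ and is at most $4^N\Lambda^4\nu/\nu[2B]$.

The second lemma is a local logarithmic Sobolev inequality of $L^1$ type. Since $\omega[X]$ can be exponentially large, it matters that the constant part of the gradient is not integrated against $\omega$.

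\begin{lemma}\label{entropy}
Let $g\in C(X)$ be nonnegative and let $\beta>0$. Suppose that $h\in C(X)$ has upper gradient $\beta(1+g)$ and that $\int e^h\,d\mu=1$. Put
\[
G=\int ge^h\,d\omega,\qquad W=\int e^h\,d\omega .
\]
Given $\tau\in(0,1]$, put $b=0$ if $\tau=1$, and $b=N\log(1/\tau)+\log(\Lambda W)$ if $\tau<1$. Then
\begin{equation}
\int he^h\,d\mu\le b+2+\beta\tau\,(2+22\Lambda G).
\end{equation}
\end{lemma}

\begin{proof}
Since $W\ge1$, we have $b\ge N\log(1/\tau)$ in both cases. Put $s_0=b+2\beta\tau+2$. For $s\ge s_0$, let $U=B\cap\{h>s\}$ and $a(s)=\mu[U]$, so that $a(s)\le e^{-s}$. Suppose that $a(s)>0$ and consider the plan $\Pi_U$. For $t\le\tau$, concavity of the logarithm gives
\[
N\log\big(1-t+te^{s/N}\big)\ge\frac t\tau\,N\log\big(\tau e^{s/N}\big)\ge\frac{(s-b)t}\tau .
\]
Hence, by \eqref{PiU},
\begin{equation}\label{decay}
\mu_t\le\frac{\Lambda}{a(s)}\,e^{-(s-b)t/\tau}\,\omega\qquad\text{for }0\le t\le\tau .
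\end{equation}
Moreover, $\mu_\tau[h>b+1]\le e^{-1}$ by Markov's inequality. Here we use $\mu_1=\mu$ if $\tau=1$, and $\mu_\tau\le\Lambda\tau^{-N}\omega$ if $\tau<1$.

Along a geodesic $\gamma$ of the plan, the function $u(t)=h(\gamma(t))+\beta t$ is Lipschitz. It satisfies $u(0)>s$ and $u'(t)\ge-\beta g(\gamma(t))$ almost everywhere. With probability at least $\frac12$ we have $u(\tau)\le b+1+\beta\tau\le s-1$. In that case $u$ crosses the interval $[s-1,s]$ downward, so
\[
1\le\beta\int_0^\tau g(\gamma(t))\,1_{\{s-1\le u(t)\le s\}}\,dt .
\]
Integrating over $\gamma$ and using \eqref{decay}, we obtain
\begin{equation}\label{cross}
a(s)\le2\Lambda\beta\int_0^\tau e^{-(s-b)t/\tau}\int_Xg\,1_{\{s-1\le h+\beta t\le s\}}\,d\omega\,dt .
\end{equation}
This is also true when $a(s)=0$.

Since $s\ge s_0$, we have $\beta t\le(s-b)t/(2\tau)$. On the set appearing in \eqref{cross} we also have $e^s\le e^{1+h+\beta t}$ and $0<h-b\le s-b\le2(h-b)$. On that set, therefore,
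\[
(s-b)\,e^s\,e^{-(s-b)t/\tau}\le2e\,(h-b)\,e^h\,e^{-(h-b)t/(2\tau)} .
\]
Multiply \eqref{cross} by $(s-b)e^s$ and integrate over $s\ge s_0$. For a given point and a given $t$, the relevant values of $s$ lie in an interval of length one. Integrating next in $t$ gives
\[
\int_{s_0}^\infty(s-b)\,e^sa(s)\,ds\le8e\,\Lambda\beta\tau G\le22\,\Lambda\beta\tau G .
\]
Finally,
\[
\int he^h\,d\mu\le s_0+\int(h-s_0)_+e^h\,d\mu=s_0+\int_{s_0}^\infty(s-s_0+1)\,e^sa(s)\,ds,
\]
and $s-s_0+1\le s-b$.
\end{proof}

The third lemma finds a ball of substantial measure for a conformally changed metric.

\begin{lemma}\label{hub}
Let $g\in C(X)$ be nonnegative, with $\Lambda\int g\,d\omega\le1$. Let $\delta(x,y)$ be the infimum of $\int_\gamma(1+g)\,ds$ over the curves from $x$ to $y$. Then for every $\lambda\ge1$ there is a point $x_0\in X$ such that
\begin{equation}\label{ell}
\mu\big[\{y:\delta(x_0,y)\le\ell\}\big]\ge e^{-302\lambda},\qquad\text{where }
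\ell=C\Big(\log\Big(2+\frac N\lambda\Big)+\log\Lambda\Big)\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The metric $\delta$ is bi-Lipschitz equivalent to $d$. For a probability measure $\sigma$ on $X$, put $Z_\sigma(y)=\int e^{-\lambda\delta(x,y)}\,d\sigma(x)$, and define
\begin{equation}
F(\lambda)=\min_\sigma\Big(-\int\log Z_\sigma\,d\mu\Big).
\end{equation}
The minimum exists by compactness. Taking $\sigma$ to be uniform on a fine finite net shows that $F(\lambda)/\lambda\to0$ as $\lambda\to\infty$.

Let $\sigma$ be a minimizer and put $h_x(y)=-\lambda\delta(x,y)-\log Z_\sigma(y)$. By construction,
\begin{equation}\label{partition}
\int e^{h_x(y)}\,d\sigma(x)=1\qquad\text{for every }y\in X .
\end{equation}
Varying $\sigma$ toward the Dirac mass at $x$ gives $\int e^{h_x}\,d\mu\le1$. By \eqref{partition}, equality holds for $\sigma$-almost every $x$. For these $x$ we have $\int h_xe^{h_x}\,d\mu\ge0$. Put
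\[
I(\lambda)=\iint h_xe^{h_x}\,d\mu\,d\sigma(x),\qquad
S(\lambda)=\iint\delta(x,\cdot)\,e^{h_x}\,d\mu\,d\sigma(x).
\]
Then $F(\lambda)=I(\lambda)+\lambda S(\lambda)$. Jensen's inequality for the probability measure in \eqref{partition} gives
\[
-\log\int e^{-\lambda\delta(x,y)/2}\,d\sigma(x)\le\int\Big(\frac\lambda2\,\delta(x,y)+h_x(y)\Big)e^{h_x(y)}\,d\sigma(x).
\]
Thus $F(\lambda/2)\le I(\lambda)+\frac\lambda2S(\lambda)$, or
\[
\frac{F(\lambda/2)}{\lambda/2}\le\frac{F(\lambda)}\lambda+\frac{I(\lambda)}\lambda .
\]
Applying this at $2\lambda,4\lambda,\dots$, we find
\begin{equation}\label{sum}
S(\lambda)\le\frac{F(\lambda)}\lambda\le\sum_{k\ge1}\frac{I(2^k\lambda)}{2^k\lambda}.
\end{equation}

We now estimate $I$. The function $h_x$ is $2\lambda$-Lipschitz for $\delta$, so Lemma \ref{entropy} applies, with $\beta=2\lambda$, for $\sigma$-almost every $x$. Let $G_x$ and $W_x$ be the corresponding integrals. By \eqref{partition} and \eqref{doubling},
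\[
\Lambda\int G_x\,d\sigma(x)=\Lambda\int g\,d\omega\le1,\qquad
\int\log W_x\,d\sigma(x)\le\log\omega[X]\le\log(4^N\Lambda^4).
\]
We take first $\tau=1$ and then $\tau=N/\lambda$. This gives
\begin{equation}\label{Ibound}
\begin{aligned}
I(\lambda)&\le50\lambda&&\text{for }\lambda\ge1,\\
I(\lambda)&\le N\log(\lambda/N)+51N+5\log\Lambda&&\text{for }\lambda>N .
\end{aligned}
\end{equation}
In \eqref{sum}, each term with $2^k\lambda\le N$ is at most $50$, and the other terms add up to at most $C(1+\log\Lambda)$. Hence $6S(\lambda)\le\ell$ if the constant in \eqref{ell} is large enough.

By Markov's inequality, there is a point $x_0$ for which $\rho=e^{h_{x_0}}$ satisfies
\[
\int\rho\,d\mu=1,\qquad\int\rho\log\rho\,d\mu\le150\lambda,\qquad\int\delta(x_0,\cdot)\,\rho\,d\mu\le\frac\ell2 .
\]
The set $V=\{\delta(x_0,\cdot)\le\ell\}$ then has $\int_V\rho\,d\mu\ge\frac12$. We apply the entropy inequality
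\[
\int\varphi\rho\,d\mu\le\int\rho\log\rho\,d\mu+\log\int e^\varphi\,d\mu
\]
to $\varphi=1_V\log(1/\mu[V])$. The result is $\frac12\log(1/\mu[V])\le150\lambda+\log2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\lambda=1+\theta/302$ and $M=2\Lambda e^{302\lambda}$, and let $\ell$ be as in \eqref{ell}. Let $\mathcal P$ be the set of probability measures $\Pi$ on $4\ell$-Lipschitz curves with $(e_0,e_1)_*\Pi=\mu\otimes\mu$. It is nonempty, convex and weak-$*$ compact. We claim that some $\Pi\in\mathcal P$ satisfies
\begin{equation}\label{average}
\int_0^1\mu_t\,dt\le M\omega .
\end{equation}

If not, the Hahn--Banach theorem separates these time averages from the compact convex set of measures between $0$ and $M\omega$. So there is a function $\varphi\in C(X)$ with
\[
\min_{\Pi\in\mathcal P}\int_0^1\!\!\int\varphi\,d\mu_t\,dt>M\int\varphi_+\,d\omega.
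\]
Add a small positive constant to $\varphi_+$ and normalize. We get a continuous $g>0$ with $\Lambda\int g\,d\omega=1$ and
\begin{equation}\label{separate}
\int_0^1\!\!\int g\,d\mu_t\,dt>2e^{302\lambda}\qquad\text{for all }\Pi\in\mathcal P .
\end{equation}

Let $x_0$ be given by Lemma \ref{hub}, and put $U=B\cap\{\delta(x_0,\cdot)\le\ell\}$. For $y\in U$, follow a $\delta$-shortest curve from $x_0$ to $y$ at speed $\ell$, and then wait at $y$. This gives an $\ell$-Lipschitz curve $\gamma$ with $\int_0^1g(\gamma(t))\,dt\le1+g(y)$. These are closed conditions, so such a curve can be chosen measurably in $y$.

Choose $y$ according to the normalized restriction of $\mu$ to $U$. The expectation of $\int_0^1g(\gamma(t))\,dt$ is then at most $1+e^{302\lambda}$. Continue from $y$ along a geodesic chosen according to $\Pi_U$, conditioned on its initial point. For this second piece, \eqref{PiU} gives $\mu_t\le\Lambda e^{302\lambda}\omega$, so the corresponding expectation is at most $e^{302\lambda}$.

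We now have a random path in two pieces, from $x_0$ to a point with law $\mu$. Take two independent copies, reverse the first and concatenate them, spending time $\frac14$ on each piece. The law of the resulting curve belongs to $\mathcal P$, and for it the left side of \eqref{separate} is at most $\frac12+e^{302\lambda}$. This contradiction proves the claim.

It remains to pass from \eqref{average} to a bound at each time. Let $\gamma$ have law $\Pi$, and extend it to $\R$ so that it is constant on $(-\infty,0]$ and on $[1,\infty)$. Put $T=2\Lambda e^{302}$, let $\xi$ be an independent uniform point of $[0,T]$, and define
\[
\widetilde\gamma(t)=\gamma\big((T+1)t-\xi\big).
\]
This curve has the same endpoints as $\gamma$. For each $t$, the law of $\widetilde\gamma(t)$ is at most
\[
\mu+\frac1T\int_0^1\mu_s\,ds\le(1+e^\theta)\,\omega\le2e^\theta\omega .
\]
The Lipschitz constant of $\widetilde\gamma$ is at most
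\[
4\ell(T+1)\le C\Lambda(1+\log\Lambda)\log\Big(2+\frac N{1+\theta}\Big).
\]
Since $\Lambda(1+\log\Lambda)\le2\Lambda^{3/2}=2e^{|K|r^2}$, the proof is complete.
\end{proof}

At the price of a larger density, the stretch can be brought arbitrarily close to one.

\begin{corollary}\label{near}
If $(X,d,\nu)$ has nonnegative $N$-Ricci curvature, then for every $\eps\in(0,1)$ it satisfies $\DM_{1+\eps}\big((C\eps^{-1}\log N)^N\big)$.
\end{corollary}

\begin{proof}
Let $B$ have radius $r$ and let $\tau\in(0,\frac13)$. Choose a maximal $\tau r$-separated set $\{x_i\}$ in $(1-\tau)B$, and put $U_i=B_{\tau r}(x_i)$. Then $U_i\subset B$ and $4U_i\subset2B$, and we can partition $B$ into Borel sets $V_i\subset2U_i$. By the Bishop--Gromov inequality \cite{LV1,Sturm}, there are at most $(4/\tau)^N$ indices, $\nu[U_i]\ge(\tau/2)^N\nu[B]$ and $\nu[2U_i]\le2^N\nu[U_i]$.

Apply Theorem \ref{main} to $2U_i$ with $\theta=0$. Restrict the plan to the curves from $V_i$ to $U_i$, and rescale it to have mass $\mu[V_i]$. Its time marginals are then at most $2^{N+1}\omega$. Continue these curves by the plan from $U_i$ to $B$ given by Lemma \ref{interp}, and sum over $i$. The endpoints have law $\mu\otimes\mu$. The time marginals are at most $2(8/\tau)^N\omega$ on the first piece and $(2/\tau)^N\omega$ on the second. The Lipschitz constants of the two pieces are at most $C\tau r\log N$ and $2r$. Take $\tau=c\eps/\log N$, and spend the times $\eps/(1+\eps)$ and $1/(1+\eps)$ on the two pieces.
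\end{proof}

\section{Finsler examples and optimality}

\begin{theorem}\label{sharp}
{\rm(i)} For every $N\ge2$ and $\theta\ge0$ there is a closed reversible Finsler manifold, with a smooth measure and nonnegative $N$-Ricci curvature, on which $\DM_L(2e^\theta)$ can hold only if
\[
L\ge c\log\Big(2+\frac N{1+\theta}\Big).
\]
{\rm(ii)} For every $p\in[1,\infty)$ and all sufficiently large $N$, there is such a manifold $X$, along with a nonconstant smooth map $f$ to a finite-dimensional normed space and an upper gradient $g$ of $f$, for which
\[
\int_X\|f-\langle f\rangle_X\|\,d\nu\ge c\,\diam(X)\log N\,\Big(\int_Xg^p\,d\nu\Big)^{1/p}.
\]
\end{theorem}

We first recall the weighted Ricci curvature of a Finsler manifold. A nonzero tangent vector $v$ determines an inner product $\mathsf g_v$, the Hessian at $v$ of half the squared norm. Along a unit speed geodesic $\gamma$, write $\nu=e^{-\Psi(t)}\operatorname{vol}_{\mathsf g_{\dot\gamma(t)}}$ at the point $\gamma(t)$. For $N>\dim X$, put
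\begin{equation}\label{RicN}
\Ric_N(\dot\gamma)=\Ric(\dot\gamma)+\ddot\Psi-\frac{\dot\Psi^2}{N-\dim X},
\end{equation}
where $\Ric$ is the trace of the Jacobi operator. Ohta proved that a closed connected Finsler manifold of dimension at least two, with a smooth positive measure, has nonnegative $N$-Ricci curvature if and only if $\Ric_N\ge0$ \cite[Theorem 1.2]{Ohta}.

The examples are products of $m$ spheres whose dimensions grow geometrically. Near the equators, where almost all of the measure lies, the costs of rotating the different factors add up. On the other hand, all of the factors can move to their poles at the same time, so the diameter is bounded. This creates negative curvature in some factors, which is outweighed by the positive curvature of larger ones. As in Katok's examples \cite{Katok}, the metric is built from commuting Hamiltonians.

Let $R\ge256$ be an absolute integer, to be chosen below. Let $m$ be an integer larger than a suitable absolute constant, and let $n\ge2^m$ be an integer. Put
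\begin{equation}
n_j=R^jn,\qquad X=\prod_{j=1}^mS^{n_j+2},
\end{equation}
and let $\nu$ be the product of the normalized round measures. Write a point of the $j$-th factor as $(z_j,w_j)\in\R\times\R^{n_j+2}$. Using the round metric, write a covector there as a vector $(\zeta_j,\eta_j)$ orthogonal to $(z_j,w_j)$. Define
\[
E_j=\zeta_j^2+|\eta_j|^2,\qquad A_j=|z_j\eta_j-\zeta_jw_j|^2 .
\]
Then $E_j-A_j=|w_j\wedge\eta_j|^2\ge0$. For $\xi\in T^*X$ put $|\xi|^2=\sum_jE_j$. With $q=m^3$ and $1\le j\le k\le m$, define
\begin{equation}\label{ham}
\begin{gathered}
Q_{jk}=\Big(A_j+4^{j-k}(E_j-A_j)+m^{-6}|\xi|^2\Big)^{1/2},\\
H_k=\Big(1-\frac1m\Big)^k\sum_{j\le k}Q_{jk},\qquad
H=\Big(\sum_{k=1}^mH_k^q\Big)^{1/q}.
\end{gathered}
\end{equation}
Each $Q_{jk}$ is a Euclidean norm on each cotangent space. Hence $H$ is a strongly convex norm, smooth away from the zero section. We give $X$ the dual Finsler metric. Since $(1-\frac1m)^k\ge\frac14$, we have
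\begin{equation}\label{compare}
\frac{|\xi|}{4\sqrt m}\le H(\xi)\le3m|\xi| .
\end{equation}
On the set $\{H=1\}$ we will use the weights
\begin{equation}\label{weights}
\lambda_k=\Big(1-\frac1m\Big)^kH_k^{q-1}\in(0,1],\qquad\text{which satisfy}\quad\max_k\lambda_k\ge\frac1{4m}.
\end{equation}

\begin{lemma}\label{diam}
The diameter of $X$ is at most $8\pi$. The map $f=(w_1,\dots,w_m)$, with the norm $\sum_j|w_j|$ on the target, has the upper gradient $g=6+2\sum_j|z_j|$.
\end{lemma}

\begin{proof}
For $u_j\in\R^{n_j+2}$ with $|u_j|\le1$, consider the tangent vector whose components are $(-u_j\cdot w_j,\,z_ju_j)$. Its pairing with $\xi$ is
\[
\sum_ju_j\cdot(z_j\eta_j-\zeta_jw_j)\le\sum_j\sqrt{A_j}\le4H_m\le4H .
\]
So moving all of the factors along meridians, each with round speed at most one, has Finsler speed at most $4$. Every point is therefore within distance $4\pi$ of the product of the north poles.

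The norm of $df$ is the maximum of $H(\xi)$ over the covectors $\xi=d\big(\sum_ju_j\cdot w_j\big)$ with $|u_j|\le1$. For such a covector, $E_j\le1$ and $z_j\eta_j-\zeta_jw_j=z_ju_j$. Thus $Q_{jk}\le|z_j|+2^{j-k}+m^{-5/2}$, and so $H_k\le3+\sum_j|z_j|$. Finally, $H\le2\max_kH_k$.
\end{proof}

Let $X_0=(S^2)^m\subset X$ be the fixed point set of the group $\mathcal G=\prod_jO(n_j)$, which acts isometrically through the last $n_j$ coordinates of each $w_j$. It is totally geodesic, and its Finsler metric is again given by \eqref{ham}. Let $\Ric_0$ and $\Psi_0$ be the quantities in \eqref{RicN} for $X_0$ with its product round measure. They do not depend on $n$, and a crude estimate will be enough.

\begin{lemma}\label{crude}
Along unit speed geodesics of $X_0$, we have $|\Ric_0|+|\dot\Psi_0|+|\ddot\Psi_0|\le m^C$.
\end{lemma}

\begin{proof}
Fix a covector $\xi$ with $H(\xi)=1$, and use round normal coordinates on each factor, centered at its base point. By \eqref{compare}, all $Q_{jk}$ and $H_k$ lie between $m^{-C}$ and $m^C$. Also $H_k\le1$ and $\sum_kH_k^q=1$. By the chain rule, all derivatives of $H^2$ of order at most six are bounded by $m^C$ at $\xi$.

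The fiberwise Hessian of $\frac12H^2$ at $\xi$ is $\mathsf g^*=dH\otimes dH+\Hess H$. As $H$ is a convex increasing function of the norms $Q_{jk}$, we have $\Hess H\ge\lambda_k\Hess Q_{kk}$ for each $k$. Choose $k$ with $\lambda_k\ge1/(4m)$. Write a covector as $\chi=t\xi+\chi'$, with $\chi'$ orthogonal to $\xi$ for $Q_{kk}$. Then
\[
\Hess Q_{kk}(\chi,\chi)=\frac{Q_{kk}(\chi')^2}{Q_{kk}(\xi)}\ge m^{-C}|\chi'|^2,
\qquad|t|\le|dH(\chi)|+3m|\chi'| .
\]
Hence $\mathsf g^*(\chi,\chi)\ge m^{-C}|\chi|^2$.

In coordinates, $\Ric_0$, $\dot\Psi_0$ and $\ddot\Psi_0$ are given by fixed universal formulas. These are contractions, with indices running over $2m$ values, of a bounded number of factors. Each factor is one of the above derivatives of $H^2$, an entry of $(\mathsf g^*)^{-1}$, or a derivative of order one or two of the logarithm of the density of the measure. The estimate follows.
\end{proof}

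\begin{lemma}\label{curv}
The manifold $(X,\nu)$ has $\Ric_N\ge0$ for all $N\ge e^{Cm}n$.
\end{lemma}

\begin{proof}
Unit speed geodesics are the projections of the trajectories of the Hamiltonian $\frac12H^2$ in $\{H=1\}$. The components of $z_j\eta_j-\zeta_jw_j$ are the momenta of Killing fields of the round sphere, so the functions $A_1,E_1,\dots,A_m,E_m$ Poisson commute. As $H$ is a function of them, they are conserved. Along a given trajectory, the $j$-th factor therefore follows the flow of $\frac12(\alpha_jA_j+\beta_jE_j)$, where the constants $\alpha_j=\partial H^2/\partial A_j$ and $\beta_j=\partial H^2/\partial E_j$ satisfy
\begin{equation}\label{ab}
0\le\alpha_j\le\sum_{k>j}\frac{\lambda_k}{Q_{jk}},\qquad
\beta_j\ge\sum_{k\ge j}4^{j-k}\frac{\lambda_k}{Q_{jk}} .
\end{equation}

We first compute the contribution of one factor to the curvature, dropping the index $j$. Put $a=z\eta-\zeta w$. The flow of $\frac12E$ is the round geodesic flow. The flow of $\frac12A$ is the rotation
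\[
\dot z=-a\cdot w,\qquad\dot w=za,\qquad\dot\zeta=-a\cdot\eta,\qquad\dot\eta=\zeta a .
\]
We have $a\cdot w=-\zeta$ and $a\cdot\eta=zE$. With the notation $h=\beta+\alpha z^2$ and $s=\alpha z\zeta$, the equations of motion become
\begin{equation}\label{motion}
\begin{aligned}
\dot z&=(\alpha+\beta)\zeta,&\qquad\dot\zeta&=-(\alpha+\beta)Ez,\\
\dot w&=h\eta-sw,&\dot\eta&=s\eta-(\alpha\zeta^2+\beta E)w .
\end{aligned}
\end{equation}

After applying a rotation of $\R^{n_j+2}$ in each factor, we may assume that the geodesic $\gamma$ lies in $X_0$. Along it, $TX=TX_0\oplus\bigoplus_j\R^{n_j}$. The inner product $\mathsf g_{\dot\gamma}$, parallel transport and the Jacobi operator are $\mathcal G$-invariant. So they respect this splitting and are scalar on each $\R^{n_j}$. The summand $TX_0$ contributes $\Ric_0$ to $\Ric$ and, up to a constant, $\Psi_0$ to $\Psi$.

Let $y$ be one of the last $n_j$ coordinates of $w$, and let $\upsilon$ be the same coordinate of $\eta$. To first order along $X_0$ they are canonically conjugate. They vanish on the trajectory, so their linearized equations are
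\[
\dot y=h\upsilon-sy,\qquad\dot\upsilon=s\upsilon-(\alpha\zeta^2+\beta E)y .
\]
The coefficient of $\upsilon$ in the first equation shows that $\mathsf g_{\dot\gamma}(\partial_y,\partial_y)=1/h$. For $u=\dot y/y$, the two equations give
\[
\dot u=\frac{\dot h}h(u+s)+s^2-u^2-h(\alpha\zeta^2+\beta E)-\dot s=-\kappa-\Big(u-\frac{\dot h}{2h}\Big)^2,
\]
where
\begin{equation}\label{kappa}
\kappa=h(\alpha\zeta^2+\beta E)+\dot s-\Big(s+\frac{\dot h}{2h}\Big)^2 .
\end{equation}
In a parallel unit frame, the Jacobi field $y\,\partial_y$ has component $y/\sqrt h$, whose logarithmic derivative is $u-\dot h/(2h)$. By the Riccati equation, the Jacobi operator on $\R^{n_j}$ is therefore $\kappa+\frac12\frac{d^2}{dt^2}\log h$. The same summand contributes $-\frac12n_j\log h$ to $\Psi$. Restoring the indices, we get
\begin{equation}\label{split}
\Ric+\ddot\Psi=\Ric_0+\ddot\Psi_0+\sum_jn_j\kappa_j,\qquad
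\dot\Psi=\dot\Psi_0-\sum_jn_j\frac{\dot h_j}{2h_j}.
\end{equation}

Next we bound the negative part of $\kappa$. By \eqref{motion}, $\dot h=2(\alpha+\beta)s$ and $\dot s\ge-\alpha(\alpha+\beta)E$. Also $h\ge\beta$ and $|s|\le\alpha\sqrt E$. With $x=\alpha/\beta$, it follows that
\[
\kappa\ge\beta^2E\,\big(1-x(1+x)-x^2(2+x)^2\big)\ge\beta^2E\,\big(\tfrac12-C_0x^4\big)
\]
for an absolute constant $C_0$. Put $\Theta_j=\sum_{k>j}8^{k-j}\lambda_k$. By \eqref{ab} and the Cauchy--Schwarz inequality, $\alpha_j^2\le\beta_j\sum_{k>j}4^{k-j}\lambda_k/Q_{jk}$. Since $Q_{jk}\ge2^{j-k}\sqrt{E_j}$, both $\alpha_j\sqrt{E_j}$ and $\alpha_j^2\sqrt{E_j}/\beta_j$ are at most $\Theta_j$. Hence
\begin{equation}\label{kbound}
\kappa_j\ge\tfrac12\beta_j^2E_j-C_0\Theta_j^2,\qquad\Big|\frac{\dot h_j}{2h_j}\Big|\le2\Theta_j .
\end{equation}
The Cauchy--Schwarz inequality also gives $\Theta_j^2\le\sum_{k>j}128^{k-j}\lambda_k^2$. We now fix $R$ so that $C_0\sum_{i\ge1}(128/R)^i\le\frac1{16}$. Then
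\begin{equation}\label{negative}
C_0\sum_jn_j\Theta_j^2\le\frac1{16}\sum_kn_k\lambda_k^2 .
\end{equation}

For the positive part, call an index $k$ \emph{active} if $H_k\ge1-\frac1{2m}$. An inactive index has $\lambda_k\le e^{-m^2/4}$. By \eqref{weights}, some active index therefore has $\lambda_k\ge1/(4m)$. Since $Q_{jk}\le Q_{j,k-1}$ for $j<k$, we have, with $H_0=0$,
\[
H_k\le\Big(1-\frac1m\Big)H_{k-1}+Q_{kk}\le1-\frac1m+Q_{kk}.
\]
So if $k$ is active then $Q_{kk}\ge1/(2m)$. Now $Q_{kk}^2\le E_k+16m^{-5}$ by \eqref{compare}, and hence $E_k\ge\frac12Q_{kk}^2$. By \eqref{ab}, this gives $\beta_k^2E_k\ge\frac12\lambda_k^2$. Combining this with \eqref{kbound} and \eqref{negative}, we obtain for large $m$
\[
\sum_jn_j\kappa_j\ge\frac3{16}\sum_{k\text{ active}}n_k\lambda_k^2-mR^mn\,e^{-m^2/2}\ge\frac n{100m^2}.
\]

As $n\ge2^m$, Lemma \ref{crude} and \eqref{split} give $\Ric+\ddot\Psi\ge n/(200m^2)$. They also give $|\dot\Psi|\le e^{Cm}n$, by \eqref{kbound}. Finally, $\dim X\le e^{Cm}n$. The lemma now follows from \eqref{RicN}.
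\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Given $N$ and $\theta$, take $n=\lceil2^m(1+\theta)\rceil$, with $m$ as large as possible subject to the condition $e^{Cm}n\le N$ of Lemma \ref{curv}. If no sufficiently large $m$ is available, then $N/(1+\theta)\le C$. In that case (i) holds on the round $2$-sphere, simply because $L\ge1$. Otherwise,
\[
m\ge c\log\Big(2+\frac N{1+\theta}\Big),
\]
and $X$ has nonnegative $N$-Ricci curvature by Ohta's theorem.

Let $f$ and $g$ be as in Lemma \ref{diam}. The map $f$ has mean zero, so
\begin{equation}\label{spread}
\iint\|f(x)-f(y)\|\,d\nu(x)\,d\nu(y)\ge\int\|f\|\,d\nu\ge\sum_j\int|w_j|^2\,d\nu\ge\frac m2 .
\end{equation}
We have $g\le8m$ everywhere, and $g\le8$ outside of the set $V=\{\max_j|z_j|>1/m\}$. The standard estimate for spherical caps gives $\nu[V]\le2m\,e^{-n/(2m^2)}$.

A ball of radius $26$ is all of $X$. If it satisfies $\DM_L(2e^\theta)$, then \eqref{along} and \eqref{spread} give, for large $m$,
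\[
\frac m2\le52L\int_0^1\!\!\int g\,d\mu_t\,dt\le52L\Big(8+32m^2e^{\theta-n/(2m^2)}\Big)\le468L .
\]
This proves (i). For (ii), take $\theta=0$. If $m$ is large in terms of $p$, then $\|g\|_{L^p}\le8+8m\,\nu[V]^{1/p}\le9$, and the assertion follows from \eqref{spread}.
\end{proof}

\appendix
\section*{Appendix: A density bound along Wasserstein geodesics}

Here we prove Lemma \ref{interp}. With $\min(\nu[U_0],\nu[U_1])$ in place of the $\frac1N$-mean, such a bound is due to Rajala \cite[Theorem 1.3]{R2}. We follow his method of selecting midpoints by minimization, an idea that he attributes to Sturm.

\begin{proof}[Proof of Lemma \ref{interp}]
We begin with midpoints. Suppose that $\mu_0$ and $\mu_1$ are probability measures with $\mu_i\le v_i^{-N}\nu$, and that all optimal plans between them are concentrated on $\{d\le D\}$. We claim that they have a midpoint $\sigma\le M\nu$, where
\[
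M=e^{|K|D^2/8}\Big(\frac{v_0+v_1}2\Big)^{-N}.
\]

For a probability measure $\sigma$ with absolutely continuous part $\rho\,\nu$, put $\Phi(\sigma)=\int(M-\rho)_+^2\,d\nu$. The integrand is convex in $\rho$, with slope zero at infinity, so $\Phi$ is lower semicontinuous \cite[Appendix B]{LV1}. Let $\sigma$ minimize $\Phi$ on the compact set of midpoints. Let $Z$ be the union of $\{\rho\ge M\}$ with a $\nu$-null set that carries the singular part of $\sigma$. Then $a=\sigma[Z]$ is at least $M\nu[Z]$, and equality implies the claim. Suppose that $a>M\nu[Z]$.

Choose an optimal dynamical plan $\Pi$ with midpoint $\sigma$. Let $\Pi'$ be its normalized restriction to $\{\gamma(\frac12)\in Z\}$. The endpoint measures of $\Pi'$ satisfy $\mu_i'\le a^{-1}v_i^{-N}\nu$. In $\Pi$ we may replace any fraction of $a\Pi'$ by the same amount of another optimal plan between $\mu_0'$ and $\mu_1'$, and the result is still optimal. This has two consequences. First, all optimal plans between $\mu_0'$ and $\mu_1'$ are concentrated on $\{d\le D\}$. Second, for any midpoint $\sigma'$ of $\mu'_0$ and $\mu_1'$ and any $\eps\in[0,1]$, the measure
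\[
\sigma_\eps=\sigma+\eps\,(a\sigma'-1_Z\sigma)
\]
is a midpoint of $\mu_0$ and $\mu_1$.

Take $\sigma'$ as in \eqref{CD}, with absolutely continuous part $\rho'\nu$. By H\"older's inequality,
\[
\nu[\rho'>0]\ge\Big(\int(\rho')^{1-\frac1N}\,d\nu\Big)^N\ge\frac aM>\nu[Z].
\]
Therefore
\[
\frac d{d\eps}\Big|_{\eps=0^+}\Phi(\sigma_\eps)=-2a\int_{X\setminus Z}(M-\rho)\,\rho'\,d\nu<0 .
\]
This contradicts minimality and proves the claim.

Now let $\mu_i$ be the normalized restriction of $\nu$ to $U_i$, and let $v_i=\nu[U_i]^{1/N}$. We define $\mu_t$ for dyadic $t$ by applying the claim repeatedly. Suppose that $\mu_s$ and $\mu_t$ have been constructed, with $s<t$. Glue any optimal plan between them to optimal plans from $\mu_0$ to $\mu_s$ and from $\mu_t$ to $\mu_1$. This gives random points $x_0,x_s,x_t,x_1$ for which equality holds in the triangle and Minkowski inequalities. Hence, almost surely,
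\[
d(x_s,x_t)=(t-s)\,d(x_0,x_1)\le(t-s)D.
\]
On a dyadic interval of length $2^{-k}$, we may thus use $2^{-k}D$ in place of $D$. Since $\frac18\sum_{k\ge0}4^{-k}=\frac16$, induction gives
\[
\mu_t\le e^{|K|D^2/6}\big((1-t)v_0+tv_1\big)^{-N}\nu
\]
for all dyadic $t$. The family extends by continuity to a Wasserstein geodesic satisfying the same bound, and this geodesic comes from an optimal dynamical plan.
\end{proof}

\end{document}
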